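\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof of Quantum Advantage in Tolerant Junta Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tal and Yuan (CCC 2026) proved that for every gap $\eps>2^{-k^{.99}}$, some
tolerant $k$-junta testing problem with that gap can be solved with
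$\poly(k,1/\eps)$ non-adaptive quantum queries but needs
$k^{\Omega(\log(1/\eps))}$ adaptive classical queries. We give a short,
self-contained proof of this theorem.

Our quantum tester draws $O(k/\eps^2)$ Fourier samples and accepts if some $2k$
of them together mention at most $k$ variables. It estimates no influences and
does not reduce the number of variables. Its analysis uses Markov's inequality
and one union bound. Our classical lower bound is the collision argument for
Simon's problem, applied to a random function whose periods form a linear code
on a few hidden coordinates.
\end{abstract}

\section{Introduction}

A $k$-junta is a function $f:\{0,1\}^n\to\{\pm1\}$ whose value is determined by
at most $k$ of its variables. Fischer et al.~\cite{FKRSS04} showed that juntas
can be told apart from functions far from all juntas with a number of queries
independent of $n$. At constant distance, the classical query complexity is
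$\Theta(k\log k)$~\cite{Bla09,Sag18} and the quantum query complexity is
$\Theta(\sqrt k)$~\cite{BGY26}.

\paragraph{Tolerant Testing.}
Following Parnas, Ron, and Rubinfeld~\cite{PRR06}, call an algorithm a
$(k,\eps_1,\eps_2)$-tolerant junta tester if, for every $n$, it accepts functions
within distance $\eps_1$ of some $k$-junta and rejects functions at distance at
least $\eps_2$ from all $k$-juntas, in each case with probability at least $2/3$.
Distance is the fraction of inputs on which two functions differ, and only
queries are counted.

Chen and Patel~\cite{CP23} proved the first super-polynomial lower bound for
adaptive classical tolerant testers. Bao, Liu, Yao, Ye, and Zhang~\cite{BLYYZ26}
gave an efficient quantum tester, but for different parameters. Tal and
Yuan~\cite{TY26} then obtained both kinds of bound for the same parameters. To
our knowledge, theirs is the only earlier proof of this separation. We give a
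simpler one.

\subsection{Main Result}

\begin{theorem}[Main Result; due to Tal and Yuan~\cite{TY26}]\label{thm:main}
Let $k\in\mathbb N$ and $2^{-k^{.99}}<\eps<1/2$. There are
$0<\eps_1<\eps_2<1/2$ with $\eps_2-\eps_1=\eps$ for which:
\begin{itemize}
\item some non-adaptive quantum $(k,\eps_1,\eps_2)$-tolerant junta tester makes
$O(k/\eps^2)$ queries;
\item every adaptive classical $(k,\eps_1,\eps_2)$-tolerant junta tester makes
$k^{\Omega(\log(1/\eps))}$ queries.
\end{itemize}
\end{theorem}

The statement in~\cite{TY26} has $\poly(k,1/\eps)$ in the first item, and leaves
the necessary condition $\eps<1/2$ implicit.

Let $\corr(f,\J_k)$ be the largest value of $\E_x[f(x)h(x)]$ over $k$-juntas $h$.
An algorithm \emph{separates $\tau_1$ from $\tau_2$} if, with probability at least
$2/3$, it accepts when $\corr(f,\J_k)\ge\tau_1$ and rejects when
$\corr(f,\J_k)\le\tau_2$. This is tolerant testing with $\eps_i=(1-\tau_i)/2$. We
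prove the following.
\begin{description}
\item[Quantum Tester (Theorem~\ref{thm:quantum})]
$O(k/\tau^2)$ non-adaptive queries separate $\tau$ from $\tau^4/1600$.
\item[Classical Lower Bound (Theorem~\ref{thm:classical})]
For constant $c>1$ and $2^{-k^{.99}}\le\tau\le1/4$, separating $\tau$ from
$\tau^c$ takes $k^{\Omega(\log(1/\tau))}$ queries.
\item[Large Gaps (Lemma~\ref{lem:parity})]
Even separating $1$ from $0$ takes $\sqrt k/3$ classical queries.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau_2=\min\{\eps^4/100,\;1/2-\eps\}$, $\tau_1=\tau_2+2\eps$ and
$\eps_i=(1-\tau_i)/2$. Then $0<\eps_1<\eps_2<1/2$ and $\eps_2-\eps_1=\eps$. As
$\tau_1\ge2\eps$ and $\tau_2\le(2\eps)^4/1600$, Theorem~\ref{thm:quantum} with
$\tau=2\eps$ gives the quantum tester.

For the lower bound we may take $k$ large.\footnote{If $k$ is bounded, so is
$1/\eps$. With a small enough constant in the exponent, the claim then asks for
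no more than two queries. One query cannot distinguish a random constant function
from a parity of $k+1$ variables with a random sign.}
If $\eps>1/12$, Lemma~\ref{lem:parity} suffices. Otherwise put $\tau=3\eps\le1/4$.
Then $\tau_1\le\tau$ and $\tau_2=\tau^4/8100\ge\tau^{11}$, so every tester
separates $\tau$ from $\tau^{11}$. Apply Theorem~\ref{thm:classical} with $c=11$,
noting that $\log(1/\tau)\ge\frac12\log(1/\eps)$.
\end{proof}

\subsection{Proof Overview}

\subsubsection{Quantum Tester}

If $f$ correlates with a junta on $S$, then Fourier samples of $f$ often lie
inside $S$. The obstacle is that a union bound over all $\binom nk$ choices of $S$
depends on $n$. The testers of~\cite{BLYYZ26,TY26} therefore begin by estimating
low-degree influences and keeping only the influential variables. A structural
lemma of Iyer, Tal, and Whitmeyer~\cite{ITW21} shows that little correlation is
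lost. They then estimate the Fourier weight of every remaining candidate set.

We omit all of these steps. If some samples have a union of size at most $k$,
then at most $k$ of them already have that union. So the union bound can run over
\emph{indices of samples}, and $n$ never appears. This is the sample compression
argument of Littlestone and Warmuth~\cite{LW86}. Testing the size of a union of
Fourier samples goes back, in the non-tolerant setting, to At{\i}c{\i} and
Servedio~\cite{AS07}; see also~\cite{BGY26}. For tolerant testing of Fourier
dimension, K.~Chen~\cite{Che26} similarly checks all candidate subspaces against
one batch of samples whose size is independent of $n$.

\subsubsection{Classical Lower Bound}

\paragraph{Earlier Proofs.}
Chen and Patel~\cite{CP23} work on $k+\ell$ variables, hide a random set of
$\ell$ of them, and compare with a uniformly random function one decision tree
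path at a time. Tal and Yuan~\cite{TY26} add the idea of placing an
error-correcting code on the hidden coordinates. In each subcube, their function
is constant on the code and independently random elsewhere. They control the
correlation on both sides through the expected absolute bias of each subcube,
using a sharp Khintchine inequality.

\paragraph{Our Strategy.}
We keep the hidden set, the path argument and the use of a code. We take the code
to be linear and make it the group of \emph{periods} of a random function. No
estimate of absolute biases is needed. A periodic function correlates with one
explicit junta, obtained by setting the hidden coordinates to zero. A uniformly
random function correlates with no junta, because there are too few juntas.

\paragraph{Indistinguishability.}
As in Simon's problem~\cite{Sim97}, the answers are uniform unless two queries
differ by a period. A fixed nonzero vector is rarely a period: it must have large
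weight, and its whole support must fall in the hidden set.

Random periodic functions also underlie the lower bound for testing Fourier
dimension~\cite{GOSSW11}. The cosets of our code color the cube so that nearby
points get different colors, and such colorings appear in Chen and Patel's lower
bound for relaxed tolerant testing~\cite[Lemma~8]{CP23}.

\subsection{Future Directions}

Tal and Yuan ask whether the advantage can be exponential, and whether it holds
for constant $\eps_1,\eps_2$. We do not address these questions. Our hard
distributions cannot give a larger exponent, since trying every hidden set
distinguishes them with $k^{O(\ell)}$ queries.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:classical} proves the
classical bounds, and Section~\ref{sec:quantum} analyzes the quantum tester.

\section{Preliminaries}\label{sec:prelim}

We identify $\{0,1\}^n$ with $\F^n$, write $|v|$ for Hamming weight, and write
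$\log$ for $\log_2$.

\paragraph{Boolean Functions and Juntas.}
We expand $f=\sum_{A\subseteq[n]}\hat f_A\chi_A$, where
$\chi_A(x)=(-1)^{\sum_{i\in A}x_i}$, and put $\corr(f,h)=\E_x[f(x)h(x)]$. Let
$\J_S$ be the set of Boolean functions depending only on the variables in $S$,
and let $\corr(f,\J_S)=\max_{h\in\J_S}\corr(f,h)$. Adding dummy variables to $f$
does not change $\corr(f,\J_k)$, since they can be fixed to their best values in
any junta. So a lower bound for one $n$ holds for all larger $n$.

\paragraph{Quantum Query Algorithms.}
Applying Hadamard gates, one phase query to $f$, and Hadamard gates again to
$|0^n\rangle$ gives $\sum_A\hat f_A|A\rangle$~\cite{BV97}. Measuring yields a
\emph{Fourier sample}: a set $\bm A$ with $\Pr[\bm A=A]=\hat f_A^{\,2}$. We write
$W_S=\Pr[\bm A\subseteq S]=\sum_{A\subseteq S}\hat f_A^{\,2}$.

\paragraph{Counting and Concentration Bounds.}
We use the standard estimates $\binom Mk\le(eM/k)^k$,
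$\binom Ni\le2^N/\sqrt N$, and
$\sum_{i\le\delta\ell}\binom\ell i\le2^{H_2(\delta)\ell}$ for $0<\delta\le1/2$,
where $H_2$ is the binary entropy. We also use Hoeffding's
inequality~\cite{Hoe63}: the average of $N$ independent variables, each in an
interval of length $r$, exceeds its mean by $t>0$ or more with probability at
most $e^{-2t^2N/r^2}$. The same holds for the lower tail.

\section{Classical Lower Bound}\label{sec:classical}

\begin{theorem}\label{thm:classical}
Fix $c>1$. For all sufficiently large $k$ and all $2^{-k^{.99}}\le\tau\le1/4$,
every adaptive classical algorithm that separates $\tau$ from $\tau^c$ makes
$k^{\Omega_c(\log(1/\tau))}$ queries.
\end{theorem}

\subsection{Hard Distributions}

Let $\ell=\lfloor4c\log(1/\tau)\rfloor$ and $n=k+\ell$. Since $\log(1/\tau)\ge2$,
we have $\tau^{2c}2^\ell\ge4$. Since $k$ is large, we have $\ell\le k^{.995}$.
Fix a constant $0<\delta<1/2$ with $H_2(\delta)\le1/(8c)$. Below, $o(1)$ refers
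to $k\to\infty$, uniformly in $\tau$.

We obtain the code by the Gilbert--Varshamov greedy argument. Let
$C\subseteq\F^\ell$ be a maximal subspace with no nonzero vector of weight at
most $\delta\ell$. Every $z\in\F^\ell$ is within distance $\delta\ell$ of $C$, as
otherwise $C\cup(z+C)$ would be a larger such subspace. Hence
\begin{equation}\label{eq:density}
|C|/2^\ell\ \ge\ 2^{-H_2(\delta)\ell}\ \ge\ \sqrt\tau\ \ge\ 2\tau .
\end{equation}
For $S\in\binom{[n]}k$, write points of $\F^n$ as $(y,z)$, where $y\in\F^k$ lists
the coordinates in $S$ and $z\in\F^\ell$ lists the others. Let $V_S$ be the
subspace $\{(0,z):z\in C\}$.

\begin{definition}
The distribution $\D_N$ is uniform over all functions $\F^n\to\{\pm1\}$. To draw
$\bm f\sim\D_Y$, pick $\bm S\in\binom{[n]}k$ uniformly, and give each coset of
$V_{\bm S}$ an independent uniform sign.
\end{definition}

\begin{claim}\label{clm:no}
If $\bm g\sim\D_N$, then $\corr(\bm g,\J_k)\le\tau^c$ with probability $1-o(1)$.
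\end{claim}
\begin{proof}
By Hoeffding's inequality, a fixed function has correlation at least $\tau^c$
with $\bm g$ with probability at most $\exp(-\tau^{2c}2^n/2)\le e^{-2\cdot2^k}$.
Since $n\le2k\le2^k$, the number of $k$-juntas is at most
$2^n2^{2^k}\le4^{2^k}$. The union bound gives $(4/e^2)^{2^k}=o(1)$.
\end{proof}

\begin{claim}\label{clm:yes}
If $\bm f\sim\D_Y$, then $\corr(\bm f,\J_k)\ge\tau$ with probability $1-o(1)$.
\end{claim}
\begin{proof}
Fix $\bm S$. The correlation of $\bm f$ with the $k$-junta
$(y,z)\mapsto\bm f(y,0)$ is the average over $y$ of the $2^k$ variables
$\E_z[\bm f(y,z)\bm f(y,0)]\in[-1,1]$. These are independent, because different
$y$ involve different cosets. The product $\bm f(y,z)\bm f(y,0)$ equals $1$ if
$z\in C$ and has mean zero otherwise, so each variable has mean
$|C|/2^\ell\ge2\tau$ by~\eqref{eq:density}. By Hoeffding's inequality, the
average is below $\tau$ with probability at most $\exp(-\tau^22^k/2)=o(1)$.
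\end{proof}

\subsection{Indistinguishability}

\begin{lemma}\label{lem:indist}
Let $\eta=(\ell/n)^{\delta\ell}$. Every classical algorithm making at most $m$
queries satisfies
\[
\Pr_{\D_Y}[\text{reject}]\ \ge\ \Pr_{\D_N}[\text{reject}]-m^2\eta .
\]
\end{lemma}
\begin{proof}
Every fixed $v\ne0$ has $\Pr[v\in V_{\bm S}]\le\eta$. Indeed, if
$|v|\le\delta\ell$, then $v$ is never in $V_{\bm S}$. Otherwise its support must
avoid $\bm S$, which has probability at most $(\ell/n)^{|v|}\le\eta$.

By averaging over its coins, assume the algorithm is a decision tree that never
repeats a query. Fix a leaf, and let $x_1,\dots,x_q$ be the queries on its path,
where $q\le m$. Under $\D_N$, the leaf is reached with probability $2^{-q}$. With
probability at least $1-m^2\eta$ over $\bm S$, no $x_i+x_j$ with $i\ne j$ lies in
$V_{\bm S}$. For every such $\bm S$, the $x_i$ lie in distinct cosets and receive
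independent uniform signs. So under $\D_Y$, the leaf is reached with probability
at least $(1-m^2\eta)2^{-q}$. Sum over the rejecting leaves.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
By Claims~\ref{clm:no} and~\ref{clm:yes}, an $m$-query algorithm that separates
$\tau$ from $\tau^c$ rejects with probability at least $2/3-o(1)$ under $\D_N$,
and at most $1/3+o(1)$ under $\D_Y$. Lemma~\ref{lem:indist} gives
$m^2\eta\ge1/4$. Since $n/\ell\ge k^{.005}$, we get
$m\ge\frac12k^{\delta\ell/400}=k^{\Omega_c(\log(1/\tau))}$.
\end{proof}

It remains to cover constant gaps, including those arbitrarily close to $1/2$.
Here any bound $k^{\Omega(1)}$ is enough. Parities are known to give
$\Omega(k)$~\cite{BBM12}; we prove a weaker bound directly.

\begin{lemma}\label{lem:parity}
Every classical algorithm that separates $1$ from $0$ makes at least $\sqrt k/3$
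queries.
\end{lemma}
\begin{proof}
Suppose it makes $m\le k$ queries. Run it on $\chi_{\bm A}$ for a uniform
$\bm A\subseteq[2k+1]$. The correlation $\corr(\chi_{\bm A},\J_k)$ is $1$ if
$|\bm A|\le k$ and $0$ otherwise. Given the coins and the answers, the indicator
vector of $\bm A$ is uniform on an affine subspace of codimension at most $m$.
So some $2k+1-m$ of its coordinates are independent uniform bits. Their sum
$\bm X$ satisfies $\bm X\le|\bm A|\le\bm X+m$. The events $\bm X\le k-m$ and
$\bm X\ge k+1$ force opposite correct outputs. They are equally likely by
symmetry, and they omit only $m$ values, each of probability at most $1/\sqrt k$.
Thus the algorithm errs with probability at least $1/2-m/(2\sqrt k)$, which
forces $m\ge\sqrt k/3$.
\end{proof}

\section{Quantum Tolerant Junta Tester}\label{sec:quantum}

\begin{theorem}\label{thm:quantum}
For all $k\ge1$ and $0<\tau\le1$, Algorithm~\ref{alg} separates $\tau$ from
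$\tau^4/1600$ with $\lceil6k/\tau^2\rceil$ non-adaptive quantum queries.
\end{theorem}

\begin{algorithm}[htbp]
\caption{Union of Fourier samples}\label{alg}
\begin{algorithmic}[1]
\State Draw $M=\lceil6k/\tau^2\rceil$ independent Fourier samples
$\bm A_1,\dots,\bm A_M$.
\State Accept if and only if $\bigl|\bigcup_{i\in K}\bm A_i\bigr|\le k$ for some
$K\subseteq[M]$ with $|K|=2k$.
\end{algorithmic}
\end{algorithm}

We need one known inequality~\cite{FKRSS04,BLYYZ26,TY26}, whose proof we include.

\begin{lemma}\label{lem:weight}
For every $S\subseteq[n]$, we have $\corr(f,\J_S)^2\le W_S\le\corr(f,\J_S)$.
\end{lemma}
\begin{proof}
Let $F=\sum_{A\subseteq S}\hat f_A\chi_A$ be the average of $f$ over the
variables outside $S$. The best junta on $S$ is the sign of $F$, so
$\corr(f,\J_S)=\E|F|$. Also $W_S=\E F^2$ by Parseval's identity. Since $|F|\le1$,
we have $(\E|F|)^2\le\E F^2\le\E|F|$.
\end{proof}

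\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Suppose $\corr(f,\J_k)\ge\tau$. By Lemma~\ref{lem:weight}, some $S$ with
$|S|\le k$ has $W_S\ge\tau^2$. In an unending sequence of samples, the expected
time until $2k$ of them have fallen inside $S$ is $2k/W_S\le M/3$. By Markov's
inequality, the tester accepts with probability at least $2/3$.

Now suppose $\corr(f,\J_k)\le w:=\tau^4/1600$. By Lemma~\ref{lem:weight},
$W_S\le w$ whenever $|S|\le k$. Write $\bm U_I=\bigcup_{i\in I}\bm A_i$. If the
tester accepts because of $K$, choose for each element of $\bm U_K$ one index in
$K$ whose sample contains it. Extend the chosen indices to a $k$-element set
$I\subseteq K$, and let $J=K\setminus I$. Then $I$ and $J$ are disjoint
$k$-element sets with
\begin{equation}\label{eq:witness}
|\bm U_I|\le k\qquad\text{and}\qquad\bm A_j\subseteq\bm U_I\ \text{ for all }j\in J.
\end{equation}
For fixed disjoint $I$ and $J$, conditioning on the samples indexed by $I$ shows
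that~\eqref{eq:witness} has probability at most $w^k$. Since $M\le7k/\tau^2$, the
tester accepts with probability at most
\[
\binom Mk^2w^k\ \le\ \Bigl(\frac{49e^2}{\tau^4}\,w\Bigr)^k
\ =\ \Bigl(\frac{49e^2}{1600}\Bigr)^k\ <\ \frac13 .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The following remark is not
needed for it.

\begin{remark}
The same argument covers the whole range $\gamma:=\tau_1^2-\tau_2>0$ treated
in~\cite{TY26}. Take $M=ak$ samples, where
$a=\lceil100\gamma^{-2}\ln(2/\gamma)\rceil$. Accept if at least
$(\tau_2+\gamma/2)M$ of them have a union of size at most $k$. By
Lemma~\ref{lem:weight} and Hoeffding's inequality, a function with correlation at
least $\tau_1$ is rejected with probability at most $e^{-\gamma^2M/2}<1/3$.

Since $k\le\gamma M/4$, acceptance yields, as above, a $k$-element set $I$ such
that $|\bm U_I|\le k$ and $\bm U_I$ contains at least $(\tau_2+\gamma/4)M$ of the
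other samples. If the correlation is at most $\tau_2$, then for fixed $I$ this
has probability at most $e^{-\gamma^2M/8}$. The union bound over $I$ gives
$(ea\,e^{-\gamma^2a/8})^k\le\bigl(101e\,\gamma^{-3}(\gamma/2)^{12.5}\bigr)^k<1/3$.
Together with Theorem~\ref{thm:classical} for $c=3$, this also recovers the
separation of~\cite{TY26} for $\tau$ versus $\tau^2/2$.
\end{remark}

\end{document}
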